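\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bT}{\mathbf T}
\newcommand{\bX}{\mathbf X}
\newcommand{\be}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\um}{\underline m}
\newcommand{\ii}{\mathrm i}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\EF}{E_{\mathcal F}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

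\title[CLT of spectral density estimates under finite variance]{Central limit theorem of kernel estimates of spectral densities of sample covariance matrices: all bandwidths and finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pan, Shao and Zhou (2010) proved a central limit theorem for the kernel estimator of the spectral density of a sample covariance matrix, for bandwidths $n^{-2/5}\ll h\ll n^{-1/3}$ and entries with sixteen moments. We prove one whenever $h\to0$ and $nh\to\infty$, assuming only that the entries have finite variance. The effect of the tails on the mean and the variance is computed. It is negligible when $hE\min(X_{11}^4,nX_{11}^2)\to0$, and this condition cannot be weakened.
\end{abstract}

\maketitle

\section{Introduction}

Many procedures of multivariate analysis depend on the data only through the eigenvalues of a sample covariance matrix. Let $\bX=(X_{ik})$ be a $p\times n$ matrix of i.i.d.\ real random variables, and let $\bT$ be a non-random real symmetric positive definite $p\times p$ matrix with spectral distribution $H_n$. Put $c_n=p/n$ and
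\[
\bA_n=\frac1n\bT^{1/2}\bX\bX^T\bT^{1/2},\qquad \bB_n=\frac1n\bX^T\bT\bX .
\]
If the entries have mean zero and variance one, the spectral distribution of $\bB_n$ is close to the law $\underline F^{c_n,H_n}$ whose Stieltjes transform $\um=\um(z)$ is the solution with $\Im\um>0$ of
\begin{equation}\label{MP}
z=-\frac1{\um}+c_n\int\frac{t\,dH_n(t)}{1+t\um},\qquad \Im z>0;
\end{equation}
see \cite{MP,S}. The corresponding law $F^{c_n,H_n}$ for $\bA_n$ is given by $\underline F^{c_n,H_n}=(1-c_n)\delta_0+c_nF^{c_n,H_n}$. By \cite{SC}, $\um$ extends continuously to real $x>0$, and $F^{c_n,H_n}$ has there the density $f_{c_n,H_n}(x)=\Im\um(x)/(\pi c_n)$. Jing, Pan, Shao and Zhou \cite{JPSZ} estimated this density from the eigenvalues $\lambda_i$ of $\bA_n$ by
\[
f_n(x)=\frac1{ph}\sum_{i=1}^pK\Big(\frac{x-\lambda_i}h\Big).
\]
We also write $\bar f_n(x)=h^{-1}\int K((x-y)/h)\,dF^{c_n,H_n}(y)$.

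Pan, Shao and Zhou \cite{PSZ} (see also \cite{PSZ2}) proved a central limit theorem (CLT) for $f_n(x)$. They assumed $nh^{5/2}\to\infty$, $EX_{11}^4=3$, $EX_{11}^{16}<\infty$, $\lim c_n<1$, an analytic kernel, and three inequalities involving $H_n$ on a contour. Their result belongs to what are now called mesoscopic CLTs. For sample covariance matrices, Li, Schnelli and Xu \cite{LSX} reached the scales $n^{-1+\epsilon}\le h\le n^{-\epsilon}$, with $\bT$ diagonal and entries having moments of all orders. Ding and Wang \cite{DW} treated the case where $p$ is much larger than $n$. The same range of scales was obtained by He and Knowles \cite{HK} for Wigner matrices with more than four moments, and recently by Erd\H os and Lee \cite{EL} for correlated matrices with all moments. When the fourth moment is infinite, the CLTs known to us concern the macroscopic scale: for regularly varying tails of index $\alpha\in(2,4)$, the trace of the resolvent at a fixed non-real point fluctuates on the scale $n^{1-\alpha/4}$ \cite{BGM,Ma}.

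This paper removes both the restriction on the bandwidth and the moment assumptions beyond the second. The tails enter through the two sequences
\[
\mu_n=E\min(X_{11}^4,\,nX_{11}^2),\qquad \nu_n=E\min(X_{11}^4,\,n^2).
\]
They are bounded away from zero, and $\nu_n\le\mu_n=o(n)$ for every law with finite variance. Set
\[
\sigma^2=-\frac1{2\pi^2}\iint K'(u_1)K'(u_2)\ln(u_1-u_2)^2\,du_1du_2 .
\]

\begin{theorem}\label{th1}
Assume that
\begin{itemize}
\item[1)] the law of $X_{11}$ does not depend on $n$, $EX_{11}=0$ and $EX_{11}^2=1$;
\item[2)] for some $\tau>0$, $c_n$ and all eigenvalues of $\bT$ lie in $[\tau,1/\tau]$;
\item[3)] $h\to0$ and $nh\to\infty$;
\item[4)] $K$ is absolutely continuous, $K'$ has bounded variation, $\int K=1$, and outside a compact set $K$ is smooth with $K^{(j)}(u)=O(|u|^{-2-j})$ for each $j\ge0$;
\item[5)] $x_1,\dots,x_r$ are distinct positive numbers with $\liminf_nf_{c_n,H_n}(x_j)>0$.
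\end{itemize}
If also $\int uK(u)\,du=0$, $K(u)=O(|u|^{-4})$, $nh^3=O(1)$ and $h\mu_n\to0$, then
\[
ph\Big(f_n(x_j)-f_{c_n,H_n}(x_j)-\frac{h^2}2f''_{c_n,H_n}(x_j)\int u^2K(u)\,du\Big),\qquad j=1,\dots,r,
\]
converge jointly in distribution to $N(0,\sigma^2I)$.
\end{theorem}

\begin{remark}
The term with $f''_{c_n,H_n}$ can be dropped if $nh^3\to0$, as in \cite{PSZ}. The normalizing factor is written there as $nh$. Since $phf_n(x)$ is the sum over the eigenvalues, the factor that goes with $\sigma^2$ is $ph$.
\end{remark}

\begin{remark}\label{rem2}
The Gaussian, Epanechnikov and triangular kernels are all allowed. If $c_n\to c$ and $H_n\to H$ weakly, then 5) holds at every $x>0$ with $f_{c,H}(x)>0$; see Appendix 1.
\end{remark}

We deduce Theorem \ref{th1} from a result in which nothing links $h$ to the tails. Let $\zeta_i(z)$ be the $i$th diagonal entry of the matrix
\[
\zeta(z)=\um(z)\bT\big(I+\um(z)\bT\big)^{-1},
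\]
and for $t\ge0$ define
\[
\psi_i(x,t)=-\frac1\pi\Im\frac{t\zeta_i'(x)}{1+t\zeta_i(x)},\qquad
\tilde\psi_i(x,t)=\frac1\pi\Im\frac{t^2\zeta_i(x)\zeta_i'(x)}{1+t\zeta_i(x)},
\]
\[
b_n(x)=n\sum_{i=1}^pE\tilde\psi_i\Big(x,\frac{X_{11}^2}n\Big),\qquad
V_n(x,x')=n\sum_{i=1}^pE\Big[\psi_i\Big(x,\frac{X_{11}^2}n\Big)\psi_i\Big(x',\frac{X_{11}^2}n\Big)\Big].
\]

\begin{theorem}\label{th2}
Assume 1)--5). Then $b_n(x_j)=O(\mu_n)$, $V_n(x_j,x_l)=O(\nu_n)$,
\begin{equation}\label{mean}
ph\big(Ef_n(x_j)-\bar f_n(x_j)\big)=hb_n(x_j)+o(1+h\mu_n),
\end{equation}
and for every $t\in\mathbb R^r$
\begin{equation}\label{cf}
E\exp\Big(\ii\sum_jt_j\frac{ph(f_n(x_j)-Ef_n(x_j))}{\sqrt{1+h^2\nu_n}}\Big)
-\exp\Big(-\frac{\sigma^2|t|^2+h^2\sum_{j,l}t_jt_lV_n(x_j,x_l)}{2(1+h^2\nu_n)}\Big)\to0 .
\end{equation}
In particular, the vector $\big(ph(f_n(x_j)-Ef_n(x_j))\big)_j$ converges in distribution to $N(0,\sigma^2I)$ if $h^2\nu_n\to0$, and so does $\big(ph(f_n(x_j)-\bar f_n(x_j))\big)_j$ if $h\mu_n\to0$.
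\end{theorem}

For no law of $X_{11}$ can the last two conditions be relaxed.

\begin{theorem}\label{th3}
Assume 1), 3) and 4). Let $\bT=I$, $c_n\to c\in(0,\infty)$ and $(1-\sqrt c)^2<x<1+c-\sqrt{2c}$. Then
\begin{itemize}
\item[(a)] $ph(f_n(x)-a_n)$ converges in distribution to $N(0,\sigma^2)$ for some constants $a_n$ if and only if $h^2\nu_n\to0$;
\item[(b)] $ph(f_n(x)-\bar f_n(x))$ converges in distribution to $N(0,\sigma^2)$ if and only if $h\mu_n\to0$.
\end{itemize}
\end{theorem}

To see what this means for the choice of bandwidth, suppose that $E|X_{11}|^\alpha<\infty$ with $2\le\alpha<4$. Dominated convergence gives $\mu_n=o(n^{2-\alpha/2})$. So the universal limit holds around $Ef_n$ for $h=O(n^{\alpha/4-1})$, and around $\bar f_n$ for $h=O(n^{\alpha/2-2})$. For $h=O(n^{-1/2})$, finite variance alone gives the universal limit around $Ef_n$. The order $h\asymp n^{-1/3}$ is identified in \cite{PSZ} as optimal for the mean integrated square error but is excluded from Theorem 1 there. Our Theorem \ref{th1} covers it as soon as $E|X_{11}|^{10/3}<\infty$, and a finite fourth moment makes $h\mu_n\to0$ automatic. We do not treat spectral edges or the smoothed distribution function. Also, the decay required in 4) excludes some analytic kernels with oscillating tails that \cite{PSZ} allows.

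The proof writes each entry as a part of small variance, which carries the tail, plus a noise. The noise has a fourth moment, and its conditional variance is exactly constant. Conditioning on large entries is an idea used by Aggarwal \cite{Ag} for Wigner matrices with $2+\epsilon$ moments; we have not seen the constant-variance splitting elsewhere. For the noise we use characteristic functions and cumulant expansions, following \cite{LP,HK,HKR,LS}. The removal of logarithms through moment bounds and monotonicity goes back to \cite{CMS}, the bound on diagonal resolvent entries to \cite{ESY}, and the induction on scales is of the kind presented in \cite{BK}.

Section 2 proves a conditional CLT, and Section 3 studies its random centering. The theorems are deduced in Section 4. Appendix 1 contains the estimates near the real axis, Appendix 2 those at macroscopic distance from it, and Appendix 3 the explicit computations.

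\section{Finite dimensional convergence of the conditional processes}

We assume 1)--5) and take $n$ large. The letters $C,c_0$ denote positive constants that may change from line to line. We write $\|\cdot\|$ and $\|\cdot\|_{\HS}$ for the operator and Hilbert--Schmidt norms, $\Im A=(A-A^*)/2\ii$, and
\[
L=\ln(1/h).
\]
Thus $L\to\infty$, $L\le\ln n$ and $L^2h^{1/4}\to0$.

\subsection{Splitting the entries}

\begin{lemma}\label{split}
One can realize $X_{11}$ together with a random label so that $U=E(X_{11}\mid\text{label})$ and $W=X_{11}-U$ satisfy
\[
E(W^2\mid\text{label})=s,\qquad EU^2=1-s,\qquad EW^4\le CL^2,
\]
where $s\le1$ is non-random and $s\to1$. With probability tending to one the label takes a value called \emph{regular}, and in that case $|X_{11}|\le L$.
\end{lemma}

\begin{proof}
Let $\xi$ have the law of $X_{11}$ conditioned on $|X_{11}|\le L$, with mean $m\to0$ and variance $s\to1$. For $|u|>L$ put $\theta(u)=s/(u-m)^2\le1/2$. Give the labels $u$, $|u|>L$, the distribution $P(X_{11}\in du)/(1-\theta(u))$. Its total mass is at most $2P(|X_{11}|>L)$, and the remaining mass goes to the label ``regular''.

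Given ``regular'', let the variable be a copy of $\xi$. Given $u$, let it equal $u$ with probability $1-\theta(u)$ and be a copy of $\xi$ otherwise. This produces the law of $X_{11}$. The conditional variance is $s$ in the first case, and $\theta s+\theta(1-\theta)(u-m)^2=s$ in the second. Hence $EU^2=1-s$. The conditional fourth moment of $W$ is at most $4L^2$ in the first case, and at most $1+C\theta(u)u^4\le Cu^2$ in the second. Now integrate over the label.
\end{proof}

Index the entries by pairs $e=(i,k)$ with $1\le i\le p<k\le p+n$. Split them independently as $X_e=U_e+W_e$. Let $\cF$ be generated by the labels, let $\EF$ denote conditional expectation, and put $\kappa_e=\EF\min(W_e^2/n,W_e^4/n^2)\le1/n$. Let $\Omega\in\cF$ be the event that
\begin{equation}\label{good}
\sum_e\kappa_e\le CL^2,\qquad \sum_e\min(U_e^2/n,1)\le\epsilon_nn,
\end{equation}
and that no row or column has more than $\epsilon_nn$ entries which are not regular. A sum of independent $[0,1]$-valued variables with mean at most $m$ exceeds $2m$ with probability at most $e^{-m/3}$. So we can choose $C$ and $\epsilon_n\to0$ such that
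\begin{equation}\label{PO}
P(\Omega^c)\le Cne^{-\sqrt n/3}.
\end{equation}
In this section and in Appendix 1 we work conditionally on $\cF$. There $\|\cdot\|_q$ is the conditional $L^q$ norm, and all estimates are uniform on $\Omega$.

\subsection{The resolvent and its conditional approximation}

Let $\be_a$ be the coordinate vectors of $\mathbb R^{p+n}$. Put $Y=\bX/\sqrt n$, $\Delta_e=\be_i\be_k^T+\be_k\be_i^T$, and
\[
\cH=\begin{pmatrix}0&Y\\Y^T&0\end{pmatrix}=\cH_0+\cW,\qquad \cH_0=\sum_e\frac{U_e}{\sqrt n}\Delta_e,\qquad J=\bT^{-1}\oplus I_n .
\]
Let $P_1,P_2$ be the projections on the two blocks. For $w$ with $\eta=\Im w>0$, put $z=w^2$ and $R=R(w)=(\cH-wJ)^{-1}$. Then $R=R^T$, $\|R\|\le C/\eta$, $R^*JR=\eta^{-1}\Im R$, and the blocks of $R$ satisfy
\begin{equation}\label{blocks}
R_{22}=w(\bB_n-z)^{-1},\qquad R_{12}=\bT Y(\bB_n-z)^{-1},\qquad R_{12}Y^T\bT=\bT+wR_{11}.
\end{equation}
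Values in the lower half plane are obtained by conjugation, and $\sqrt z$ is the principal root. For a matrix $A$ define
\[
\cS[A]=n^{-1}(\tr P_2A)P_1+n^{-1}(\tr P_1A)P_2,\qquad A^o=P_1AP_2+P_2AP_1 .
\]
If $A=A^T$, then
\begin{equation}\label{contr}
\sum_e\Delta_eA\Delta_e=n\cS[A]+A^o .
\end{equation}

For $g\in\mathbb C^2$ and $a=1,2$, let $\Phi_{*a}(g)=-n^{-1}\tr P_a(wJ+g_2P_1+g_1P_2)^{-1}$. Equation \eqref{MP} says that $\Phi_*$ has a fixed point $g^*$ with $g_2^*=w\um(z)$. Put
\[
M_*=-(wJ+g_2^*P_1+g_1^*P_2)^{-1}=(-\zeta/g_2^*)\oplus g_2^*I_n,\qquad d=1-n^{-1}\tr\zeta^2 .
\]
The matrix $\Sigma=I-\Phi_*'(g^*)$ has diagonal entries $1$, and $\Sigma_{12}=-n^{-1}\tr(\zeta/g_2^*)^2$, $\Sigma_{21}=-(g_2^*)^2$. So $\det\Sigma=d$, and the second row of $\Sigma^{-1}$ consists of the coefficients of
\[
B_*=d^{-1}\big((g_2^*)^2P_1+P_2\big).
\]
The conditional counterparts of these objects are
\[
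Z(g)=wJ+s(g_2P_1+g_1P_2),\quad \widetilde M(g)=(\cH_0-Z(g))^{-1},\quad \Phi_a(g)=n^{-1}\tr P_a\widetilde M(g).
\]
The next three lemmas are proved in Appendix 1.

\begin{lemma}\label{dyson}
There are $\rho>0$ and disjoint closed intervals $I_j\subset(0,\infty)$ centered at the $x_j$, independent of $n$, such that the following holds uniformly on
\[
\mathbb D=\{w:\ \Re w>0,\ (\Re w)^2\in\textstyle\bigcup_jI_j,\ \Im w\ge0\}.
\]
\begin{itemize}
\item[(a)] $|g^*|\le C$ and $|d|\ge c_0$. If $\eta\le1$, then $\Im g_a^*\ge c_0$ and $\Im\zeta\ge c_0I$, and $\um$, $\zeta$ and their derivatives of any fixed order are bounded.
\item[(b)] On the ball $|g-g^*|\le4\rho$ we have $\Im Z(g)\ge c_0(1+\eta)I$. On $\Omega$, for $g,g'$ in this ball,
\begin{equation}\label{stab}
[g-\Phi(g)]-[g'-\Phi(g')]=\Sigma(I+\mathsf E)(g-g'),
\end{equation}
where $\|\mathsf E\|\le1/2$, and $\|\mathsf E\|=o(1)$ if $g,g'=g^*+o(1)$. The map $\Phi$ has a unique fixed point $g^0$ in the ball. It satisfies $g^0=g^*+o(1)$ and is holomorphic in $w$ with bounded derivative. The matrix $M=\widetilde M(g^0)$ satisfies $\|M-M_*\|_{\HS}^2=o(n)$.
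\item[(c)] The non-random map $E\Phi$ also satisfies \eqref{stab}, and it has a fixed point $\bar g=g^*+o(1)$.
\end{itemize}
\end{lemma}

Let $\hat g_a=n^{-1}\tr P_aR$ and $\Theta(D)=\tr D(\cW+s\cS[R])R$. The resolvent identity gives, for every matrix $B$,
\begin{align}
\tr B(R-M)&=-\Theta(BM)+s\tr BM\cS[R-M]R,\label{id1}\\
\tr B(R-\widetilde M(\hat g))&=-\Theta(B\widetilde M(\hat g)).\label{id2}
\end{align}
Put
\[
\Pi=J^{-1/2}\,|J^{-1/2}\cH J^{-1/2}-w|^{-1}J^{-1/2},\qquad \Gamma(w)=1+\max_a\Pi_{aa}.
\]
A superscript $e,t$ means that the entry $Y_e$ has been replaced by the real number $t$, and $\partial_e$ is the derivative in $Y_e$. Since $R^{e,t}-R$ has rank at most two, $\eta|\tr B(R^{e,t}-R)|\le C\|B\|$.

\begin{lemma}\label{loop}
Let $w_0,\dots,w_m\in\mathbb D$ have imaginary parts comparable to $\eta\in[1/n,C]$. Suppose that $\|\Gamma^{e,t}(w_l)\|_q\le C_qA$ for all $q,l,e,t$, where $A\ge1$. Let $u=(\eta\tr B_lR(w_l))_{l=1}^m$ with $\cF$-measurable $B_l$ of bounded norm, and let $\cD$ be a smooth matrix-valued function of $(\Re u,\Im u)$. Let $\cN$ bound the norms of $\cD$ and its derivatives of order at most three on a ball around $u$, whose constant radius is large enough to contain every $u^{e,t}$. Then, for $R=R(w_0)$ and every $q>1$,
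\begin{equation}\label{loopeq}
\EF\Theta(\cD)=\frac sn\EF\Big[-\tr\cD R^oR+\sum_e\tr(\partial_e\cD)\Delta_eR\Big]+O\big(L^2\eta^{-1/2}A^4\|\cN\|_q\big).
\end{equation}
\end{lemma}

\begin{lemma}\label{local}
Let $w\in\mathbb D$ and $1/n\le\eta\le1$. Then $\|\Gamma^{e,t}(w)\|_q\le C_q\eta^{-1/16}$ for all $q,e,t$. If moreover $\eta=O(h)$, then for every $\cF$-measurable $B$
\begin{equation}\label{ll}
\|\tr B(R-M)\|_2\le C\|B\|/\eta .
\end{equation}
\end{lemma}

Fix smooth functions $\chi_j$ supported in the interior of $I_j$ and equal to one near $x_j$. Put $\phi_j(t)=\chi_j(t)K((x_j-t)/h)$ and, on $\Omega$,
\[
\cZ_j=\tr\phi_j(\bB_n)-\frac n\pi\int\phi_j(t)\frac{\Im g_2^0(\sqrt t)}{\sqrt t}\,dt .
\]

\begin{proposition}\label{p1}
Uniformly on $\Omega$, $\|\cZ_j\|_2\le C$ and the conditional law of $(\cZ_1,\dots,\cZ_r)$ converges to $N(0,\sigma^2I)$.
\end{proposition}

The rest of the section proves this proposition.

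\subsection{The limit of the resolvent process}

Let
\[
\cY(z)=\tr(\bB_n-z)^{-1}-ng_2^0/w=n(\hat g_2-g_2^0)/w .
\]
Fix finitely many points $z_l=x_{j(l)}+h\omega_l$ with $\omega_l\notin\mathbb R$. Take coefficients $a_l$ such that the list of pairs $(z_l,a_l)$ is closed under conjugation. Then $S=\sum_la_lh\cY(z_l)$ is real. Put $F=e^{\ii\lambda S}$, and let $z=w^2$ be one of the $z_l$ in the upper half plane, near $x=x_j$.

Apply \eqref{id1} with $B=P_a$, and replace the last factor $R$ by $M$. By \eqref{ll} and the Cauchy--Schwarz inequality,
\[
(I-\Phi'(g^0))\,n(\hat g-g^0)=-\big(\Theta(P_aM)\big)_{a=1,2}+O_{L^1}(n^{-1}h^{-2}).
\]
Since $nh\to\infty$, this gives $h\cY(z)=-hw^{-1}\Theta(D)+o_{L^1}(1)$. Here $D=BM$, and $B$ is an $\cF$-measurable combination of $P_1,P_2$ with $\|B-B_*\|=o(1)$.

Write $R'=R(\sqrt{z'})$. By \eqref{blocks}, $\partial_e\cY(z')=-2\partial_{z'}R'_{ik}$. Hence
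\[
\sum_e\partial_e\cY(z')\tr D\Delta_eR=-2\partial_{z'}\tr D(R')^oR .
\]
Apply Lemma \ref{loop} with $\cD=FD$ and $A=h^{-1/16}$. After multiplication by $h$ the error is $O(L^2h^{1/4})=o(1)$. With $\cK(z,z')=s(nw)^{-1}\tr D(R')^oR$ we obtain
\begin{equation}\label{stein}
\EF[h\cY(z)F]=\EF\Big[F\Big(h\cK(z,z)+2\ii\lambda\sum_la_lh^2\partial_{z'}\cK(z,z_l)\Big)\Big]+o(1).
\end{equation}
We claim that, uniformly for $z'=x_{j'}+h\omega'$ with $\omega'$ in a compact subset of $\mathbb C\setminus\mathbb R$,
\begin{equation}\label{Klim}
h\cK(z,z')=\frac h{z'-z}\,1_{\{j'=j,\ \Im z'<0\}}+o_{L^1}(1).
\end{equation}

First replace $D$ by $D_*=B_*M_*=d^{-1}g_2^*\big((-\zeta)\oplus I_n\big)$. The difference $D_1=D-D_*$ has bounded norm and $\|D_1\|_{\HS}^2=o(n)$. By \eqref{ll},
\[
\EF\|RD_1\|_{\HS}^2\le Ch^{-1}\EF\tr(D_1D_1^*\Im R)=o(n/h),\qquad \EF\|R'\|_{\HS}^2\le Cn/h .
\]
So the replacement changes $h\cK$ by $o_{L^1}(1)$.

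Next, with $w'=\sqrt{z'}$, \eqref{blocks} gives $R'_{12}R_{21}=(w'R'_{11}-wR_{11})/(z'-z)$. Therefore
\[
\frac1{nw}\tr D_*(R')^oR=\frac{G(z')-G(z)}{z'-z},\qquad
G(z')=\frac{\um}{dn}\tr(I+\um\bT)^{-1}w'R'_{11},
\]
where $\um$ and $d$ are evaluated at $z$. By \eqref{ll} and Lemma \ref{dyson}, $G=G_*+o_{L^1}(1)$ uniformly, where
\begin{equation}\label{Gstar}
G_*(z')=-\frac{c_n\um}d\int\frac{t\,dH_n(t)}{(1+t\um)(1+t\um(z'))}.
\end{equation}
By Cauchy's formula, the divided difference of $G-G_*$ is $o_{L^1}(1/h)$, even when $z'$ is close to $z$. The divided difference of $G_*$ is bounded if $j'\ne j$ or $\Im z'>0$. In the remaining case $G_*(z')-G_*(z)=1+O(h)$, as computed in Appendix 3. Since $s\to1$, this proves \eqref{Klim}.

Cauchy's formula allows us to differentiate \eqref{Klim} in $\omega'$. Insert the result in \eqref{stein} and in its conjugate. We get
\[
\frac d{d\lambda}\EF F=-\lambda\sum_{l,l'}a_la_{l'}C_{ll'}\,\EF F+o(1),
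\]
locally uniformly in $\lambda$. Here $C_{ll'}=-2(\omega_l-\omega_{l'})^{-2}$ if $j(l)=j(l')$ and $\Im\omega_l\,\Im\omega_{l'}<0$, and $C_{ll'}=0$ otherwise. Thus the processes $\omega\mapsto h\cY(x_j+h\omega)$, $\Im\omega>0$, converge in finite dimensional distributions to independent copies of the centered Gaussian process $\cY_\infty$ with
\begin{equation}\label{Yinf}
E\cY_\infty(\omega)\cY_\infty(\omega')=0,\qquad E\cY_\infty(\omega)\overline{\cY_\infty(\omega')}=-\frac2{(\omega-\overline{\omega'})^2}.
\end{equation}

\subsection{From the resolvent to the kernel}

Let $Q_j(y)=\pi^{-1}\Im\int\phi_j(t)\cY(t+\ii y)\,dt$. As $y\downarrow0$, $Q_j(y)\to\cZ_j$ and $yQ_j'(y)\to0$. Taylor's formula at $y=h$ and integration by parts in $t$ give
\begin{equation}\label{taylor}
\begin{split}
\pi\cZ_j={}&\int\big[\phi_j(t)\Im\cY(t+\ii h)+h\phi_j'(t)\Re\cY(t+\ii h)\big]dt\\
&-\int_0^hy\int\Im\cY(t+\ii y)\,d\phi_j'(t)\,dy .
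\end{split}
\end{equation}
By \eqref{ll}, $\|y\cY(t+\ii y)\|_2\le C$ for $C/n\le y=O(h)$. The bound $\|y\Im\cY(t+\ii y)\|_2\le C$ persists for smaller $y$, because $y\Im\tr(\bB_n-t-\ii y)^{-1}$ increases with $y$ and $g^0$ is bounded.

By 4), we conclude that $\|\cZ_j\|_2\le C$. Moreover, the part of \eqref{taylor} with $|t-x_j|>h/\epsilon$ or $y<\epsilon h$ has $L^2$ norm tending to zero with $\epsilon$, uniformly in large $n$. On the remaining compact set of $\omega=(t-x_j+\ii y)/h$ we have $\chi_j=1$. On this set $h\cY$ is Lipschitz in $L^2$ by Cauchy's formula, so the integrals are approximated by Riemann sums uniformly in $n$.

Hence the $\cZ_j$ converge jointly to independent copies of the variable given by \eqref{taylor} with $h=1$, $\cY=\cY_\infty$ and $\phi_j(t)=K(-t)$. Appendix 3 shows that this variable is $N(0,\sigma^2)$. Proposition \ref{p1} is proved.

\section{The limit of the conditional mean function}

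Expectations are now unconditional. For $x\in\bigcup_jI_j$ we study, on $\Omega$,
\[
\Lambda(x)=\frac n{\pi\sqrt x}\,\Im(g_2^0-g_2^*)(\sqrt x).
\]
Since $\Im\zeta_i\ge c_0$, we have $|1+t\zeta_i|\ge c_0(1+t)$ for $t\ge0$. It follows that
\begin{equation}\label{psib}
|\psi_i|+|\partial_x\psi_i|\le C\min(t,1),\qquad |\tilde\psi_i|+|\partial_x\tilde\psi_i|\le C\min(t,t^2).
\end{equation}
In particular $b_n=O(\mu_n)$ and $V_n=O(\nu_n)$. Define
\[
S_n(x)=\sum_{e=(i,k)}\big[\psi_i(x,U_e^2/n)-E\psi_i(x,U_e^2/n)\big].
\]

\begin{proposition}\label{p2}
Uniformly for $x,x'\in\bigcup_jI_j$, there is a non-random $\beta_n(x)=b_n(x)+o(\mu_n+h^{-1})$ such that
\begin{align*}
E1_\Omega|\Lambda(x)-\beta_n(x)-S_n(x)|^2&=o(\nu_n+h^{-2}),\\
ES_n(x)S_n(x')&=V_n(x,x')+o(\nu_n+h^{-2}).
\end{align*}
\end{proposition}

Although $w=\sqrt x$ is real, the matrix $Z(g)$ has imaginary part of order one. So only macroscopic estimates are needed. They are collected in the next lemma, proved in Appendix 2.

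\begin{lemma}\label{global}
Let $\cH'=\sum_ey_e\Delta_e$, where the $y_e$ are i.i.d.\ with mean zero and variance $v/n$, $v\le1$. Put $\mu'=1+n^2E\min(y_e^2,y_e^4)$ and $\nu'=1+n^2E\min(1,y_e^4)$. Let $Z=Z^T$ be non-random with $\Im Z\ge\eta I$, $0<\eta\le1$, and set
\[
Q=(\cH'-Z)^{-1},\qquad \widehat M=-(Z+v\cS[EQ])^{-1}.
\]
\begin{itemize}
\item[(a)] For non-random $B$ of bounded norm,
\[
\Var\tr BQ\le C\eta^{-C}\nu',\qquad |E\tr B(Q-\widehat M)|\le C\eta^{-C}\mu' .
\]
\item[(b)] Let $w=\sqrt x$ with $x\in\bigcup_jI_j$, and suppose that $v\to0$ and $\|Z+M_*^{-1}\|\to0$. With $\Psi_e^*(y)=wy^2\zeta_i'/(1+y^2\zeta_i)$,
\begin{gather*}
E\Big|\tr B_*(Q-EQ)+\sum_e\big(\Psi_e^*(y_e)-E\Psi_e^*(y_e)\big)\Big|^2=o(\nu')+O(1),\\
E\tr B_*(Q-\widehat M)=-\sum_eE\big[\Psi_e^*(y_e)-w\zeta_i'y_e^2\big]+o(\mu')+O(\sqrt{\mu'}).
\end{gather*}
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p2}]
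We apply Lemma \ref{global} to $\cH'=\cH_0$, for which $v=1-s\to0$. Since $U=X_{11}-W$ and $EW^4\le CL^2$,
\begin{equation}\label{primes}
\mu'\le C(\mu_n+L^2),\qquad \nu'\le C(\nu_n+L^2).
\end{equation}
Note that $\sqrt{\mu'}\le\sqrt h\,(\mu'+h^{-1})=o(\mu_n+h^{-1})$. Note also that
\[
-\frac1{\pi w}\Im\Psi_e^*(y)=\psi_i(x,y^2),\qquad -\frac1{\pi w}\Im\big[\Psi_e^*(y)-w\zeta_i'y^2\big]=\tilde\psi_i(x,y^2).
\]
Define $\beta_n(x)=n(\pi w)^{-1}\Im(\bar g_2-g_2^*)$.

For the random part, \eqref{stab} gives $g^0-\bar g=(\Sigma^{-1}+o(1))(\Phi(\bar g)-E\Phi(\bar g))$ on $\Omega$. Take $Z=Z(\bar g)$. By Lemma \ref{global}(a),
\[
n(g_2^0-\bar g_2)=\tr B_*(Q-EQ)+o_{L^2}(\sqrt{\nu'})\quad\text{on }\Omega .
\]
Part (b) now gives the asserted bound on $\Lambda-\beta_n-S_n$.

For the non-random part, take $Z=Z(g^*)$ and $\xi=E\Phi(g^*)-g^*$. Then $n\xi_a=E\tr P_a(Q-M_*)$, and $\bar g-g^*=(\Sigma^{-1}+o(1))\xi$ by Lemma \ref{dyson}(c). Since $s+v=1$, we have $\|\widehat M-M_*\|\le Cv|\xi|$. So Lemma \ref{global}(a) gives $n|\xi|\le C\mu'+Cvn|\xi|$, whence $n|\xi|\le C\mu'$. Thus
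\[
n(\bar g_2-g_2^*)=E\tr B_*(Q-\widehat M)+o(\mu'),
\]
and part (b) yields
\[
\beta_n(x)=n\sum_iE\tilde\psi_i(x,U^2/n)+o(\mu_n+h^{-1}).
\]

It remains to replace $U$ by $X_{11}$. Direct differentiation shows that $|\partial_y\psi_i(x,y^2)|\le C|y|$ and $|\partial_y^2\tilde\psi_i(x,y^2)|\le Cy^2$. By Taylor's formula and $E(W\mid U)=0$, both
\[
n^2E|\psi_i(x,X_{11}^2/n)-\psi_i(x,U^2/n)|^2\quad\text{and}\quad n^2|E\tilde\psi_i(x,X_{11}^2/n)-E\tilde\psi_i(x,U^2/n)|
\]
are at most $CE[W^2(U^2+W^2)]\le CL^2$. The second bound gives the formula for $\beta_n$. The first, together with $|E\psi_i(x,U^2/n)|\le C/n$, gives $ES_n(x)S_n(x')=V_n(x,x')+O(L\sqrt{\nu_n}+L^2)$.
\end{proof}

\section{The proofs of Theorems \ref{th1}--\ref{th3}}

\noindent{\bf Proof of Theorem \ref{th2}.}
For a bounded function $\phi$ let $\mathcal L(\phi)=\tr\phi(\bB_n)-n\int\phi\,d\underline F^{c_n,H_n}$. The contributions of the point $0$ cancel, so
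\[
ph\big(f_n(x_j)-\bar f_n(x_j)\big)=\mathcal L(\phi_j)+\mathcal L(\phi_j^\infty),\qquad \phi_j^\infty(t)=(1-\chi_j(t))K\Big(\frac{x_j-t}h\Big).
\]
Appendix 2 shows that
\begin{equation}\label{far}
\Var\mathcal L(\phi_j^\infty)\le Ch^4\nu_n,\qquad |E\mathcal L(\phi_j^\infty)|\le Ch^2\mu_n .
\end{equation}

On $\Omega$ we have $\mathcal L(\phi_j)=\cZ_j+\int\phi_j\Lambda$. Since $K$ is integrable, $\int\phi_j=h+o(h)$ and $\int|\phi_j(t)||t-x_j|\,dt=o(h)$. By \eqref{psib}, $b_n$ is Lipschitz with constant $C\mu_n$, and $S_n$ is Lipschitz in $L^2$ with constant $C\sqrt{\nu'}$. Off $\Omega$, both $\mathcal L(\phi_j)$ and $S_n$ are $O(n^2)$, so \eqref{PO} makes that event negligible. Proposition \ref{p2}, \eqref{primes} and \eqref{far} therefore give
\begin{equation}\label{exp}
ph\big(f_n(x_j)-\bar f_n(x_j)\big)=1_\Omega\cZ_j+hS_n(x_j)+\beta_{nj}+o_{L^1}(1+h\sqrt{\nu_n}),
\end{equation}
where $\beta_{nj}=hb_n(x_j)+o(1+h\mu_n)$ is non-random.

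Proposition \ref{p1} implies $E1_\Omega\cZ_j\to0$. Take expectations in \eqref{exp}. As $\sqrt{\nu_n}\le C\mu_n$, we obtain \eqref{mean}. Subtracting the expectation gives
\[
ph\big(f_n(x_j)-Ef_n(x_j)\big)=1_\Omega\cZ_j+hS_n(x_j)+o_{L^1}(1+h\sqrt{\nu_n}).
\]
The vector $(hS_n(x_j))_j$ is $\cF$-measurable. It is a sum of independent centered terms bounded by $Ch$. After division by $\sqrt{1+h^2\nu_n}$ it has bounded covariance, described by Proposition \ref{p2}, so Lindeberg's theorem applies. Conditioning on $\cF$ and using Proposition \ref{p1} gives \eqref{cf}. The last assertions follow, since $h\mu_n\to0$ implies $h^2\nu_n\to0$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{th1}.}
By Lemma \ref{dyson}(a), $f_{c_n,H_n}$ has a uniformly bounded third derivative on $I_j$. The complement of $I_j$ contributes $O(h^3)$ to $\bar f_n(x_j)$. Taylor's formula on $I_j$ gives
\[
\bar f_n(x_j)=f_{c_n,H_n}(x_j)+\frac{h^2}2f''_{c_n,H_n}(x_j)\int u^2K(u)\,du+O(h^3L).
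\]
As $ph^4L\to0$, Theorem \ref{th2} finishes the proof.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{th3}.}
Sufficiency is contained in Theorem \ref{th2}. For $\bT=I$ the matrix $\zeta$ is a scalar, and \eqref{MP} reads $x=1+c_n-c_n\zeta-1/\zeta$. So $\zeta=c_n^{-1/2}e^{\ii\theta}$ with $x=1+c_n-2\sqrt{c_n}\cos\theta$, and $\theta$ stays in a compact subset of $(0,\pi/4)$. With $\ell=t/\sqrt{c_n}$ and $\theta'=(2\sqrt{c_n}\sin\theta)^{-1}$,
\[
\psi_i(x,t)=-\frac{\theta'}\pi\,\frac{\ell\cos\theta+\ell^2}{|1+\ell e^{\ii\theta}|^2},\qquad
\tilde\psi_i(x,t)=\frac{\theta'}\pi\,\frac{\ell^2(\cos2\theta+\ell\cos\theta)}{|1+\ell e^{\ii\theta}|^2}.
\]
Hence $V_n(x,x)\ge c_0\nu_n$ and $b_n(x)\ge c_0\mu_n$.

Suppose that the convergence in (a) holds. The modulus of the characteristic function of $phf_n(x)$ then converges locally uniformly to $e^{-\sigma^2t^2/2}$. Comparison with \eqref{cf} gives $h^2V_n(x,x)/(1+h^2\nu_n)\to0$, so $h^2\nu_n\to0$.

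If the convergence in (b) holds, then $h^2\nu_n\to0$ by (a). So the centerings $Ef_n(x)$ and $\bar f_n(x)$ lead to the same limit, and the left side of \eqref{mean} tends to zero. This forces $h\mu_n\to0$.\qed

\section{Appendix 1}

Here we prove Lemmas \ref{dyson}, \ref{loop} and \ref{local}.

\medskip
\noindent{\bf Proof of Lemma \ref{dyson}.}
The imaginary part of \eqref{MP} is $\Im z=|\um|^{-2}\Im\um\,(1-n^{-1}\tr\zeta\zeta^*)$. Hence $n^{-1}\tr\zeta\zeta^*\le1$ and $|z\um|=|n^{-1}\tr\zeta-1|\le1+\sqrt{c_n}$. For $z$ bounded away from zero, it follows that $\Im\zeta=\Im\um\,\bT|I+\um\bT|^{-2}\ge c_0\Im\um\,I$ and
\[
\Re d=1-n^{-1}\tr\zeta\zeta^*+2n^{-1}\tr(\Im\zeta)^2\ge c_0(\Im\um)^2 .
\]
Differentiating \eqref{MP} gives $\um'=\um^2/d$. So $(\Im\um)^3$ is Lipschitz on $\{\Re z\ge c_0,\ \Im z\ge0\}$, uniformly in $n$. Together with the convergence of $\um$ at non-real points, this proves the claim about 5) in Remark \ref{rem2}. It also shows that $f_{c_n,H_n}\ge c_0$ on fixed intervals $I_j$.

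Now $\um$ is the Stieltjes transform of $\underline F^{c_n,H_n}$, and $g_2^*(w)$ is that of its symmetrized image under the square root. So $\Im\um\ge c_0$ and $\Im g_2^*\ge c_0$ on bounded parts of $\mathbb D$. There we also have
\[
\Im g_1^*\ge n^{-1}\|(w\bT^{-1}+g_2^*)^{-1}\|_{\HS}^2\,\Im g_2^*\ge c_0 .
\]
For large $\eta$ we have $|g^*|\le C/\eta$ and $\|\zeta\|\le C/\eta^2$. Repeated differentiation of $\um'=\um^2/d$ completes (a).

The bound on $\Im Z(g)$ follows, on a ball slightly larger than stated, if $\rho$ is small. Separate the entries of $\cH_0$ of modulus at most one from the others. By \eqref{good}, the first part has squared Hilbert--Schmidt norm $o(n)$ and the second has rank $o(n)$. Hence $\|\widetilde M(g)+Z(g)^{-1}\|_{\HS}^2=o(n)$ on $\Omega$. Since $s\to1$, we get $\Phi=\Phi_*+o(1)$, and by Cauchy's formula $\Phi'=\Phi_*'+o(1)$. As $\Sigma^{-1}$ and $\Phi_*''$ are bounded, \eqref{stab} holds for small $\rho$.

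The map $g\mapsto g-\Sigma^{-1}(g-\Phi(g))$ is therefore a contraction of the ball, and it moves $g^*$ by $o(1)$. This gives $g^0$ and the bound on $M-M_*$. The implicit function theorem gives the regularity in $w$. Finally, $\Phi$ is bounded everywhere and $P(\Omega^c)\to0$, so $E\Phi=\Phi_*+o(1)$. The same argument proves (c).\qed

\medskip
\noindent{\bf Proof of Lemma \ref{loop}.}
Let $y$ be a centered real variable with variance $v\le1$, and put $\kappa=E\min(y^2,y^4)$. For $f\in C^3$ let $m_f=\sup(|f'|+|f''|+|f'''|)$. Then
\begin{equation}\label{ibp}
|Eyf(y)-vEf'(y)|\le C\sqrt{v\kappa}\,|Ef''(y)|+C\kappa m_f .
\end{equation}
Indeed,
\[
yf(y)=yf(0)+y^2f'(0)+\tfrac12y^3f''(0)1_{\{|y|\le1\}}+O(m_f\min(y^2,y^4)).
\]
Moreover $|Ey^31_{\{|y|\le1\}}|\le\sqrt{v\kappa}$, $Ef'(y)=f'(0)+O(vm_f)$, $Ef''(y)=f''(0)+O(\sqrt v\,m_f)$ and $v\le2\sqrt\kappa$. These facts give \eqref{ibp}.

We have $\tr\cD\cW R=\sum_en^{-1/2}W_eF_e$ with $F_e=\tr\cD\Delta_eR$. Apply \eqref{ibp} to $y=W_e/\sqrt n$, taking for $f$ the expectation of $F_e$ over the other entries. The variance is $s/n$ for every $e$, and $\partial_eR=-R\Delta_eR$. So by \eqref{contr} the terms $vEf'$ produce the main part of \eqref{loopeq}.

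To bound the errors, write $\Gamma=\max_l\Gamma(w_l)$. The spectral theorem gives $\Im R\le\Pi$ and $|\mathbf a^*R\mathbf b|^2\le(\mathbf a^*\Pi\mathbf a)(\mathbf b^*\Pi\mathbf b)$. In particular $\|R\be_a\|^2\le C\Gamma/\eta$. Let $N$ be any of the matrices $R(w_l)$, $\eta R(w_l)B_lR(w_l)$ or their conjugates, and let $D$ be any matrix. Then
\begin{equation}\label{ward}
\begin{gathered}
|N_{ab}|\le C\Gamma,\qquad \sum_b\big(|N_{ab}|^2+|N_{ba}|^2\big)\le C\Gamma/\eta,\\
\sum_b|(RD)_{ab}|^2\le C\|D\|^2\Gamma/\eta,\qquad \sum_a|(RD)_{aa}|^2\le\Gamma\tr D^*\Pi D\le Cn\|D\|^2\Gamma^2 .
\end{gathered}
\end{equation}
The derivative $\partial_e^jF_e$ is a sum of a bounded number of products. Each consists of one entry of $RD$, where $D$ is $\cD$ or one of its derivatives in $u$, and of $j$ entries of matrices $N$. All indices lie in $\{i,k\}$, and each of $i,k$ occurs $j+1$ times.

For $j\le3$ such a product is at most $C\eta^{-1/2}\Gamma^4\cN$, and the same holds with $\Gamma^{e,t}$ when $Y_e=t$. H\"older's inequality gives $m_f\le C\eta^{-1/2}A^4\|\cN\|_q$. By \eqref{good}, the terms $\kappa m_f$ add up to the stated error.

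For $j=2$ the index $i$ occurs three times, so at least one of the three entries has indices $(i,k)$ or $(k,i)$. If the entry of $RD$ does, use the third bound in \eqref{ward}. Otherwise use the second and the fourth. In both cases $\sum_e|\partial_e^2F_e|^2\le Cn\eta^{-1}\Gamma^5\cN^2$. Therefore
\[
\sum_e\sqrt{\kappa_e/n}\;\EF|\partial_e^2F_e|\le CL\eta^{-1/2}\EF[\Gamma^{5/2}\cN].
\]
Integrating the hypothesis over $t$ gives $\|\Gamma\|_{q'}\le C_{q'}A$ for all $q'$. H\"older's inequality ends the proof.\qed

\medskip
\noindent{\bf Proof of Lemma \ref{local}.}
Fix $\Re w$ and an $\cF$-measurable $B$ with $\|B\|\le1$. Put $(B_1,B_2,B_3)=(P_1,P_2,B)$, and define the vectors
\[
\bv=(n^{-1}\tr B_aR)_{a\le3},\qquad \bv^0=(n^{-1}\tr B_aM)_{a\le3}.
\]

\emph{Step 1: the trace.} Suppose that $A(\eta)\ge1$ is non-increasing, and that $\|\Gamma^{e,t}\|_q\le C_qA(\eta)$ for all $q,e,t$ and $\eta\ge1/n$. We prove that for $1/n\le\eta\le1$
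\begin{equation}\label{step1}
\|\bv-\bv^0\|_q\le C_q(\varrho+\varrho^4),\qquad \varrho=\varrho(\eta)=\frac{1+L^2\eta^{1/2}A(\eta)^4}{n\eta}.
\end{equation}

Let $\chi$ be a smooth cutoff function of $\bv$, equal to one for $|\bv-\bv^0|\le\rho$ and to zero for $|\bv-\bv^0|\ge2\rho$. Define $\xi\in\mathbb C^3$ by $\xi_a=\chi\,\eta\tr B_a(R-\widetilde M(\hat g))$. Then $\xi$ is $n\eta$ times a function of $\bv$ with bounded derivatives. As a function of $u=n\eta\bv$, it therefore has bounded derivatives of orders one to three. For an integer $q\ge1$, \eqref{id2} gives
\[
|\xi|^{2q}=-\eta\Theta(\cD),\qquad \cD=\chi|\xi|^{2q-2}\sum_a\overline{\xi_a}B_a\widetilde M(\hat g).
\]
Apply Lemma \ref{loop} with $\cN=C_q(1+|\xi|)^{2q-1}$. By the Cauchy--Schwarz inequality, the two main terms of \eqref{loopeq} are at most $C\cN\|R\|_{\HS}^2/n$ in modulus. They vanish off the support of $\chi$. On that support, $\|R\|_{\HS}^2/n\le C\Im(\hat g_1+\hat g_2)/\eta\le C/\eta$. Hence
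\[
\|\xi\|_{2q}^{2q}\le C_q\,n\eta\varrho\,(1+\|\xi\|_{2q})^{2q-1},
\]
so $\|\xi\|_{2q}\le C_qn\eta\varrho$. By \eqref{stab}, $|\bv-\bv^0|\le C|\xi|/(n\eta)$ whenever $|\bv-\bv^0|\le\rho$. Thus, for $1/n\le\eta\le C$ and every $q$,
\begin{equation}\label{cut}
\big\||\bv-\bv^0|\,1_{\{|\bv-\bv^0|\le\rho\}}\big\|_q\le C_q\varrho(\eta).
\end{equation}

We now remove the indicator. There is a constant $\eta_*$ such that $|\bv-\bv^0|\le\rho/2$ for all $\eta\ge\eta_*$. Suppose that $|\bv-\bv^0|\le\rho$ at some height $\eta'\le2\eta_*$. Since $\eta\Im\tr JR$ increases with $\eta$, we have $|\partial_\eta\bv|\le C\|R\|_{\HS}^2/n\le C\eta'/\eta^2$ for $\eta\le\eta'$. Also $|\partial_\eta\bv^0|\le C$. So $\bv-\bv^0$ changes by at most $C(\eta'/\eta-1)$ between the heights $\eta'$ and $\eta$.

Fix $\theta\in(1,2)$ with $C(\theta-1)\le\rho/2$. Let $\mathcal E_j$ be the event that $|\bv-\bv^0|\le\rho/2$ at height $\theta^j\eta$. On $\mathcal E_{j+1}\setminus\mathcal E_j$, the value of $|\bv-\bv^0|$ lies in $(\rho/2,\rho]$ at height $\theta^j\eta$, and it is at most $C\theta^j$ at height $\eta$. By \eqref{cut}, this event has conditional probability at most
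\[
C_q\varrho(\theta^j\eta)^{4q}\le C_q\theta^{-2qj}\varrho(\eta)^{4q}.
\]
These events cover the complement of $\mathcal E_0$. Summing over $j$ and using \eqref{cut} on $\mathcal E_0$ gives \eqref{step1}.

\emph{Step 2: the diagonal entries.} Suppose in addition that $\varrho(\eta)\le Cn^{-\epsilon}$ for a fixed $\epsilon>0$, where $\eta\le1$. We prove that
\begin{equation}\label{step2}
\big\|\max_a|R^{e,t}_{aa}|\big\|_q\le C_q\qquad\text{for all }q,e,t .
\end{equation}
Delete row and column $a$ from $\cH^{e,t}-wJ$, and let $R^{(a)}$ be the inverse of what remains. Let $\mathbf b$ be the deleted column without its diagonal entry. The vector $\mathbf x=R^{e,t}\be_a/R^{e,t}_{aa}$ equals $-R^{(a)}\mathbf b$ off the coordinate $a$, and $\mathbf x^*(\cH^{e,t}-wJ)\mathbf x=1/R^{e,t}_{aa}$. Taking imaginary parts,
\begin{equation}\label{schur}
1/|R^{e,t}_{aa}|\ge c_0F^2,\qquad F=\sqrt\eta\,\|R^{(a)}\mathbf b\| .
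\end{equation}

Let $P$ project on the coordinates where $\mathbf b$ has a regular entry other than $e$. It covers all but $o(n)$ coordinates of the block not containing $a$. So $\tr P\Im M\ge c_0n$ by Lemma \ref{dyson}. The matrix $R^{(a)}$, padded with zeros, differs from $R$ by a matrix of rank at most three and norm at most $C/\eta$. Hence \eqref{step1} with $B=P$ shows that, outside an event of probability $O(n^{-k})$ for every $k$,
\[
\eta\|R^{(a)}P\|_{\HS}^2\ge c_0\tr P\Im R^{(a)}\ge c_0n .
\]
Condition on all entries except those of $P\mathbf b$, and assume that this bound holds. The remaining entries are independent, have variance $s/n$, and lie in $[-L/\sqrt n,L/\sqrt n]$. So $F^2$ has conditional mean at least $c_0$. Also, $F$ is a convex function of these entries with Lipschitz constant $C\eta^{-1/2}$.

We use Talagrand's inequality \cite[Corollary 4.10]{Le}: a convex $\ell$-Lipschitz function of independent variables with values in $[-b,b]$ deviates from its median by more than $\delta$ with probability at most $4\exp(-\delta^2/(16b^2\ell^2))$. Here $b\ell\le CL/\sqrt{n\eta}\le CLn^{-\epsilon/2}$. So the median of $F$ is bounded below by a positive constant, and $F\ge c_0$ outside an event of probability $O(n^{-k})$. Now \eqref{step2} follows from \eqref{schur}, a union bound over $a$, and $|R^{e,t}_{aa}|\le Cn$.

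\emph{Step 3: induction on the scale.} Suppose that \eqref{step2} holds for all $\eta\ge n^{-\gamma}$. This is trivially so for $\gamma=0$. Comparing functions of an eigenvalue gives
\[
\Pi(w)\le CI+C\sum_{j\ge0:\ 2^j\eta\le1}\Im R(\Re w+2^j\ii\eta).
\]
Since $\eta\Im R_{aa}$ increases with $\eta$, the hypothesis of Step 1 holds with
\[
A(\eta)=\ln(3+1/\eta)+n^{-\gamma}/\eta .
\]
Let $\epsilon=1/112$ and $\gamma\le1-7\epsilon=15/16$. For $n^{-\gamma-\epsilon}\le\eta\le1$ we get $\varrho\le CL^2n^{4\epsilon}/(n\eta)\le Cn^{-\epsilon}$. Step 2 therefore replaces $\gamma$ by $\gamma+\epsilon$.

After finitely many steps we reach $\gamma=15/16$. Then $A(\eta)\le C\eta^{-1/16}$ for $1/n\le\eta\le1$, which is the first assertion. For $\eta=O(h)$ we have $\varrho\le C(1+L^2h^{1/4})/(n\eta)\le C/(n\eta)$, so \eqref{step1} gives \eqref{ll}.\qed

\section{Appendix 2}

Here we prove Lemma \ref{global} and the bounds \eqref{far}.

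\medskip
\noindent{\bf Proof of Lemma \ref{global}.}
Let $Q^e$ be $Q$ with $y_e$ set to zero. Write $[A]$ for the $2\times2$ submatrix of $A$ with indices $i,k$, and $\Delta=[\Delta_e]$. For $2\times2$ matrices $\mathsf Q,\mathsf C$ put
\[
\Psi(y;\mathsf Q,\mathsf C)=y\tr\Delta(I+y\mathsf Q\Delta)^{-1}\mathsf C .
\]
Its Taylor coefficients at $y=0$ are $a_j=(-1)^{j-1}\tr\Delta(\mathsf Q\Delta)^{j-1}\mathsf C$. Let $\widetilde\Psi=\Psi-a_1y-a_2y^2$. With $D=B\widehat M$, the resolvent identity gives
\[
\tr B(Q^e-Q)=\Psi(y_e;[Q^e],[Q^eBQ^e]),\qquad y_e\tr D\Delta_eQ=\Psi(y_e;[Q^e],[Q^eD]).
\]
Call the first expression $\Psi_e$. Let $\widetilde\Psi_e$ be the remainder $\widetilde\Psi$ of the second.

Let $\delta_e$ be the sum of the moduli of the off-diagonal entries of $[Q^e]$, $[Q^eBQ^e]$ and $[Q^eD]$. It is independent of $y_e$. From $\|Q^e-Q\|\le\eta^{-2}|y_e|$ and $\|Q\|_{\HS}^2\le Cn\eta^{-2}$ we get $\sum_eE\delta_e^2\le C\eta^{-C}n$. The odd coefficients $a_j$ vanish when $\mathsf Q$ and $\mathsf C$ are diagonal. Hence
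\begin{equation}\label{crude}
\begin{split}
|\Psi_e|&\le C\eta^{-C}\big(|y_e|\delta_e+\min(y_e^2,1)\big),\\
|\widetilde\Psi_e|&\le C\eta^{-C}\big(\min(|y_e|^3,y_e^2)\delta_e+\min(y_e^4,y_e^2)\big).
\end{split}
\end{equation}
For $|y_e|\le c_0\eta$ these bounds come from the power series. For larger $|y_e|$ they come from $\|Q\|\le1/\eta$ and the fact that $Q-Q^e$ has rank at most two. Since $E\min(|y_e|^3,y_e^2)\le n^{-3/2}\sqrt{\mu'}$, we also have
\begin{equation}\label{odd}
\sum_eE\,y_e^2\delta_e^2\le C\eta^{-C},\qquad \sum_eE\min(|y_e|^3,y_e^2)\delta_e\le C\eta^{-C}\sqrt{\mu'}.
\end{equation}

Order the entries, and let $E_e$ be the conditional expectation given those up to $e$. Then
\begin{equation}\label{mart}
\tr B(Q-EQ)=-\sum_e(E_e-E_{e-1})\Psi_e .
\end{equation}
Orthogonality, \eqref{crude} and \eqref{odd} prove the variance bound in (a).

For the mean we use $\tr B(Q-\widehat M)=-\tr D(\cH'+v\cS[EQ])Q$ and
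\[
E\tr D\cH'Q=\sum_eE\widetilde\Psi_e-\frac vn\sum_eE\tr D\Delta_eQ^e\Delta_eQ^e .
\]
Replacing $Q^e$ by $Q$ changes each expectation in the last sum by $O(\eta^{-C}/n)$, by Taylor's formula and $Ey_e=0$. By \eqref{contr}, the last term therefore equals $-vE\tr D\cS[Q]Q+O(\eta^{-C})$. Replacing $\cS[Q]$ by $\cS[EQ]$ costs $O(\eta^{-C}\nu'/n)=O(\eta^{-C})$, by the variance bound. Thus
\begin{equation}\label{meanid}
E\tr B(Q-\widehat M)=-\sum_eE\widetilde\Psi_e+O(\eta^{-C}).
\end{equation}
With \eqref{crude} and \eqref{odd}, this proves (a).

In (b) we may take $\eta=c_0$ and $B=B_*$. The matrices $[M_*]$ and $[M_*B_*M_*]$ are diagonal, and Appendix 3 shows that
\begin{equation}\label{psistar}
\Psi(y;[M_*],[M_*B_*M_*])=\Psi_e^*(y).
\end{equation}
Put
\[
\varepsilon_e=\|[Q^e-M_*]\|+\|[Q^eB_*Q^e-M_*B_*M_*]\|+\|[Q^eD-M_*B_*M_*]\| .
\]
This is bounded and independent of $y_e$. Because $v\to0$, we have $E\|Q-M_*\|_{\HS}^2=o(n)$ and $\|\widehat M-M_*\|=o(1)$. Hence $\sum_eE\varepsilon_e^2=o(n^2)$. We claim that
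\begin{equation}\label{fine}
\begin{split}
|\Psi_e-\Psi_e^*(y_e)|&\le C\big(|y_e|\delta_e+\varepsilon_e\min(y_e^2,1)\big),\\
|\widetilde\Psi_e-\Psi_e^*(y_e)+w\zeta_i'y_e^2|&\le C\big(\min(|y_e|^3,y_e^2)\delta_e+\varepsilon_e\min(y_e^4,y_e^2)\big).
\end{split}
\end{equation}
If $\varepsilon_e$ exceeds a small constant, this follows from \eqref{crude}. For small $|y_e|$ it follows from the power series. In the remaining case write $\Psi=\tr\Delta(y^{-1}I+\mathsf Q\Delta)^{-1}\mathsf C$. The determinant of $y^{-1}I+[M_*]\Delta$ is $y^{-2}+\zeta_i$, whose modulus is at least $c_0$. So $\Psi$ is Lipschitz in $(\mathsf Q,\mathsf C)$ near the point in \eqref{psistar}, uniformly for $|y|\ge c_0$. The coefficients $a_1,a_2$ are Lipschitz as well, which proves \eqref{fine}.

Inserting \eqref{fine} and \eqref{odd} in \eqref{mart} and \eqref{meanid} gives (b).\qed

\medskip
\noindent{\bf Proof of \eqref{far}.}
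Let $w$ be arbitrary with $0<\eta\le1$. Apply Lemma \ref{global}(a) with $\cH'=\cH$, $v=1$ and $Z=wJ$. It gives $\Var(n\hat g_2)\le C\eta^{-C}\nu_n$. It also shows that $g=E\hat g$ and $\tilde g=\Phi_*(g)$ satisfy $|g-\tilde g|\le C\eta^{-C}\mu_n/n$. We claim that
\begin{equation}\label{gstab}
|g-g^*|\le C\eta^{-C}|g-\tilde g| .
\end{equation}
As $|g|+|g^*|\le C/\eta$, we may assume that $|g-\tilde g|\le\tau\eta$. Put $N=(w\bT^{-1}+g_2)^{-1}$ and $N_*=(w\bT^{-1}+g_2^*)^{-1}$. Then
\[
\tilde g_1-g_1^*=n^{-1}\tr(NN_*)\,(g_2-g_2^*),\qquad \tilde g_2-g_2^*=\tilde g_2g_2^*\,(g_1-g_1^*).
\]
Taking imaginary parts in the definition of $\Phi_*$ gives
\[
\frac{\|N\|_{\HS}^2}n|\tilde g_2|^2\le\frac{\Im\tilde g_1}{\tau\eta+\Im g_2}\cdot\frac{\Im\tilde g_2}{\eta+\Im g_1}\le1,\qquad
\frac{\|N_*\|_{\HS}^2}n|g_2^*|^2\le\frac{\Im g_1^*}{\eta+\Im g_1^*}\le1-c_0\eta^2 .
\]
So the two coefficients in this linear system are $O(\eta^{-2})$, and their product has modulus at most $1-c_0\eta^2$. This proves \eqref{gstab}.

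Let $\varphi(t)=\phi_j^\infty(t^2)$. By 4), $\varphi$ is smooth for small $h$, and $\int|\varphi^{(k)}|\le C_kh^2$ for every $k\ge0$. Now $\mathcal L(\phi_j^\infty)$ is the integral of $\varphi$ against the signed measure with Stieltjes transform $n(\hat g_2-g_2^*)$. The Helffer--Sj\"ostrand formula gives
\[
\mathcal L(\phi_j^\infty)=\frac1\pi\int_{\mathbb C}\bar\partial\tilde\varphi(w)\,n(\hat g_2-g_2^*)(w)\,d^2w,\qquad
\tilde\varphi(t+\ii\eta)=\chi(\eta)\sum_{l\le k}\frac{\varphi^{(l)}(t)(\ii\eta)^l}{l!},
\]
where $\chi$ is a smooth cutoff supported in $[-1,1]$ and equal to one near $0$. We have $\int|\bar\partial\tilde\varphi(t+\ii\eta)|\,dt\le C_kh^2|\eta|^k$. Choose $k$ large and use the bounds just obtained for the mean and the variance of $n\hat g_2$. This gives \eqref{far}.\qed

\section{Appendix 3}

This appendix carries out the three computations postponed above.

\medskip
\noindent{\bf The jump of \eqref{Gstar}.}
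Multiply \eqref{MP} by $\um$ to get $z\um=c_n-1-c_n\int(1+t\um)^{-1}dH_n(t)$. At a real point $x\in I_j$, the derivative and the imaginary part of this identity give
\[
c_n\int\frac{t\,dH_n(t)}{(1+t\um)^2}=x+\frac d{\um},\qquad c_n\int\frac{t\,dH_n(t)}{|1+t\um|^2}=x .
\]
For $z$ and $z'$ within $O(h)$ of $x$, on opposite sides of the real axis, Lemma \ref{dyson}(a) then yields
\[
G_*(z')-G_*(z)=\frac{\um}d\Big(x+\frac d{\um}-x\Big)+O(h)=1+O(h).
\]

\medskip
\noindent{\bf Formula \eqref{psistar}.}
For $\mathsf Q=\operatorname{diag}(m_1,m_2)$ and $\mathsf C=\operatorname{diag}(k_1,k_2)$,
\[
\Psi=-y^2\frac{m_2k_1+m_1k_2}{1-y^2m_1m_2}.
\]
In our case $m_1=-\zeta_i/g_2^*$, $m_2=g_2^*$, $k_1=(\zeta^2)_{ii}/d$ and $k_2=(g_2^*)^2/d$. So $m_1m_2=-\zeta_i$ and $m_2k_1+m_1k_2=-g_2^*(\zeta-\zeta^2)_{ii}/d$. The last expression equals $-w\zeta_i'$, because $\zeta'=(\um'/\um)(\zeta-\zeta^2)$, $\um'=\um^2/d$ and $g_2^*=w\um$.

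\medskip
\noindent{\bf The limiting variance.}
Let $\mathcal B$ be a complex Brownian motion with $E|\mathcal B(k)|^2=k$. The process
\[
\cY_\infty(\omega)=\sqrt2\int_0^\infty\sqrt k\,e^{\ii k\omega}\,d\mathcal B(k)
\]
has the covariances \eqref{Yinf}. Let $\widehat K(k)=\int K(u)e^{-\ii ku}du$, which is $O((1+k^2)^{-1})$. Insert this process in \eqref{taylor}, with $h=1$ and $\phi_j(t)=K(-t)$. Since $e^{-k}+ke^{-k}+\int_0^1yk^2e^{-ky}dy=1$, the resulting variable is
\[
\frac{\sqrt2}\pi\,\Im\int_0^\infty\sqrt k\,\widehat K(k)\,d\mathcal B(k).
\]
It is centered Gaussian with variance $\pi^{-2}\int_0^\infty k|\widehat K(k)|^2dk$. On functions of integral zero, such as $K'$, convolution with $-\ln|u|$ acts as the Fourier multiplier $\pi/|k|$. By Plancherel's theorem this variance equals $\sigma^2$.

\end{document}
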